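\documentclass[draftcls, onecolumn, 12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Characterization of weighted poset metrics with the MacWilliams properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the weighted poset block metrics that admit a MacWilliams identity, with no restriction on the poset, the weights or the block sizes. They are exactly those that determine an association scheme, and exactly those whose linear isometries act transitively on spheres. We describe their structure explicitly. We also classify the metrics with the MacWilliams extension property. The previously known classifications required a hierarchical poset or constant weights.
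\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{oset} metrics entered coding theory with the work of Brualdi, Graves and Lawrence \cite{BGL}, and a recurring question has been which of them keep the good properties of the Hamming metric. Machado, Pinheiro and Firer \cite{MPF} showed that ten properties all select the hierarchical posets. Among them are (i) the MacWilliams identity, a case due to Kim and Oh \cite{KO}; (ii) the existence of an association scheme, due to Oh \cite{Oh}; (iii) the MacWilliams extension property, due to Barra and Gluesing-Luerssen \cite{BG}; and (iv) transitivity of the linear isometries on spheres.

Later work allowed each element of the poset to carry a weight and a block of coordinates \cite{HKP,EFM,MF}. In this larger family the hierarchical posets are no longer the answer, since any poset has all four properties for suitable weights. For a \emph{hierarchical} poset with integer weights, the MacWilliams identity was characterized by Etzion, Firer and Machado \cite{EFM} (digraph metrics) and by Machado and Firer \cite{MF}. The most general results we know are due to Xu, Kan and Han. They proved that the \emph{unique decomposition property} (UDP), with a condition on block sizes, implies (i) and (ii) for every poset. They proved the converse for hierarchical posets with integer weights \cite{XKH2}, and it also holds for constant weights \cite{XKH1}. In \cite{XKH3} they showed that (iii) implies the UDP, and they characterized (iii), also for module alphabets, when the poset is hierarchical or the weights are constant.

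In this work we remove these hypotheses. Theorem~\ref{main} shows that (i), (ii), (iv) and the UDP are equivalent for every weighted poset block metric, and it lists the metrics that satisfy them. The posets that occur are assembled from \emph{towers}, a notion which includes anti-chains, the Niederreiter--Rosenbloom--Tsfasman (NRT) posets and crowns. Theorem~\ref{mep} then decides (iii) in all cases. The canonical decomposition used in \cite{MPF} is not available for non-hierarchical posets. We argue instead with subgroups that are unions of spheres.

Section~\ref{pre} introduces the metrics, the towers and our running examples. Section~\ref{bas} contains the tools, chiefly a criterion for a poset to decompose into towers. Section~\ref{car} contains the two characterizations, their consequences and limits, and an explicit MacWilliams identity.

\section{Preliminaries}\label{pre}

\subsection{Weighted poset metrics}

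Let $P$ be a finite poset with order $\preceq$ and let $\overline P$ be the opposite poset. An \emph{ideal} is a subset closed downwards, and a \emph{filter} is a subset closed upwards. We write $\gen X$ for the ideal generated by $X\subseteq P$, and $N(i)=\gen i\setminus\{i\}$. The \emph{level} $\Gamma_j$ consists of the elements $i$ for which a longest chain in $\gen i$ has $j$ elements. The poset is \emph{hierarchical} if elements of different levels are always comparable.

A \emph{weighted poset} is a triple $\bP=(P,\omega,k)$, where each $i\in P$ has a real weight $\omega(i)>0$ and an integer block size $k_i\geq1$. Put $\omega(X)=\sum_{i\in X}\omega(i)$ and $V=\bigoplus_{i\in P}\F_q^{k_i}$. For $v\in V$ let $\mathrm{supp}(v)=\{i:v_i\neq0\}$ and $\gen v=\gen{\mathrm{supp}(v)}$. The weight and the distance are
\[
\wt(v)=\omega(\gen v),\qquad d(u,v)=\wt(u-v).
\]
The case $\omega\equiv1$, $k\equiv1$ is that of \cite{MPF}, and the case $\omega=k$ gives the digraph metrics of \cite{EFM}. The weight defined by $(\overline P,\omega,k)$ is denoted $\overline{\wt}$.

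A \emph{code} is a linear subspace $\C\subseteq V$, and $\C^\perp$ is its dual for the standard inner product. We write $V_X=\{v:\mathrm{supp}(v)\subseteq X\}$ and $S_r=\{v:\wt(v)=r\}$. An \emph{isomorphism} between subsets of $P$ is an order isomorphism that preserves $\omega$ and $k$. The isomorphisms $P\to P$ form the group $\Aut(\bP)$.

Put $\rho(i)=\omega(\gen i)$. Let $\rho_1<\rho_2<\cdots$ be the values of $\rho$, and define
\[
A_t=\{i:\rho(i)=\rho_t\},\qquad Q_t=A_1\cup\dots\cup A_t,\qquad Q_0=\emptyset .
\]
Since $i\prec j$ implies $\rho(i)<\rho(j)$, each \emph{class} $A_t$ is an anti-chain, each $Q_t$ is an ideal, and $N(b)\subseteq Q_{t-1}$ for $b\in A_t$.

\subsection{Towers}

\begin{definition}
A \emph{tower decomposition} of $P$ is a partition into anti-chains, called \emph{layers}, which are grouped into \emph{towers} so that the following holds.
\begin{itemize}
\item[(T1)] The layers $L_1,\dots,L_\ell$ of a tower have a common size $n$ and are labelled $L_j=\{(j,x):x\in[n]\}$, where $[n]=\{1,\dots,n\}$. If $\ell\geq2$, then $n\geq2$, and for each $j<j'$ the relation $(j,x)\prec(j',y)$ holds exactly when $x=y$ (a \emph{matching}), or exactly when $x\neq y$ (a \emph{co-matching}), or always. For $j'=j+1$ it is a matching or a co-matching.
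\item[(T2)] If $A$ and $B$ are layers of different towers and some element of $A$ is below some element of $B$, then all of $A$ is below all of $B$.
\end{itemize}
We call $\ell$ the \emph{length} and $n$ the \emph{width} of the tower. The \emph{type} of an ideal $I$ is the vector $(|I\cap L|)_L$ indexed by the layers.
\end{definition}

The four relations allowed between two layers (empty, matching, co-matching, complete) are the finite homogeneous bipartite graphs \cite{GGK}. We do not use that classification.

Write $A<B$ if some element of the layer $A$ is below some element of the layer $B$. In that case every element of $A$ is below an element of $B$, and every element of $B$ is above an element of $A$. Hence $<$ is a strict partial order on the layers. By (T2), no layer lies strictly between consecutive layers of a tower.

Let $G=\prod\Sym(n)$, with one factor for each tower, acting on that tower by $(j,x)\mapsto(j,\pi(x))$. It is a group of order automorphisms of $P$.

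\begin{definition}
The weighted poset $\bP$ is \emph{quasi-hierarchical} if $P$ has a tower decomposition such that $\omega$ and $k$ are constant on each layer, and ideals of equal weight have equal type.
\end{definition}

This definition is unchanged when $P$ is replaced by $\overline P$, because the ideals of $\overline P$ are the complements of the ideals of $P$. Any tower decomposition gives examples: put the weight $(|P|+1)^t$ on the $t$-th layer and take $k\equiv 1$.

\begin{example}\label{ex}
Let $k\equiv1$.
\begin{itemize}
\item[(a)] A hierarchical poset with $\omega\equiv1$ is quasi-hierarchical. Each level is a tower of length one.
\item[(b)] An NRT poset, made of $n\geq2$ disjoint chains of $\ell$ elements, is a single tower in which all relations are matchings. The type of $\gen v$ carries the same information as the usual shape of $v$ \cite{MS}.
\item[(c)] The \emph{crown} of width $n$ is a tower of two layers joined by a co-matching. Its types are $(s,0)$ for $0\le s\le n$, $(n-1,1)$, and $(n,t)$ for $1\le t\le n$. With $\omega=1$ on $L_1$ and $\omega=2$ on $L_2$, the weights $s$, $n+1$ and $n+2t$ are distinct. So this weighted crown is quasi-hierarchical.
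\item[(d)] Let $P=\{1,2,3\}$ with the single relation $2\prec3$, and $\omega=(1,1,10)$. The ideals $\{1\}$ and $\{2\}$ have equal weight, but no automorphism exchanges them. By Lemma~\ref{type} below, this is not quasi-hierarchical.
\end{itemize}
\end{example}

\section{Basic properties of weighted poset spaces}\label{bas}

Each $g\in\Aut(\bP)$ gives a linear isometry $T_g$ by permuting the blocks. In the other direction we use the following known result.

\begin{theorem}[\cite{MF}; {\cite[Corollary 3.1]{XKH3}}]\label{iso}
For every linear isometry $T$ of $V$ there is $g\in\Aut(\bP)$ with $\gen{Tv}=g(\gen v)$ for all $v\in V$.
\end{theorem}

Let $E$ be a finite vector space. For a linear map $\varphi=(\varphi_i)_{i\in P}:E\to V$, put
\[
K_i(\varphi)=\{c\in E:i\notin\gen{\varphi(c)}\}=\bigcap_{j\succeq i}\ker\varphi_j,\qquad K_i^+(\varphi)=\bigcap_{j\succ i}K_j(\varphi),
\]
where an empty intersection is $E$. Then $K_i(\varphi)$ is the kernel of $\varphi_i$ on $K_i^+(\varphi)$, so it has codimension at most $k_i$ there. The next lemma is a form of the extension property for poset supports, which is studied in \cite[Section 4]{XKH3}.

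\begin{lemma}\label{ker}
Let $\varphi,\psi:E\to V$ be linear. There is a linear isometry $T$ with $\psi=T\varphi$ if, and only if, some $g\in\Aut(\bP)$ satisfies $K_{g(i)}(\psi)=K_i(\varphi)$ for all $i$.
\end{lemma}

\begin{IEEEproof}
Necessity follows from Theorem~\ref{iso}. For sufficiency, replace $\varphi$ by $T_g\varphi$, so that $K_i(\varphi)=K_i(\psi)$ for all $i$. On their common space $K_i^+$, the maps $\varphi_i$ and $\psi_i$ have the same kernel. Hence $\psi_i-D_i\varphi_i$ vanishes on $K_i^+$ for some invertible matrix $D_i$. As $K_i^+=\bigcap_{j\succ i}\ker\varphi_j$, there are matrices $M_{ij}$ with $\psi_i=D_i\varphi_i+\sum_{j\succ i}M_{ij}\varphi_j$.

Define $(Tv)_i=D_iv_i+\sum_{j\succ i}M_{ij}v_j$. By triangularity, $Tv$ vanishes on a filter exactly when $v$ does. So $\gen{Tv}=\gen v$, and $\psi=T\varphi$.
\end{IEEEproof}

The first case of the following lemma is due to Dyshko \cite{Dy}. The second is the core of the classical MacWilliams extension theorem.

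\begin{lemma}\label{eq}
Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be subspaces of a finite $\F_q$-space $D$ whose indicator functions satisfy $\sum_x\one_{X_x}=\sum_x\one_{Y_x}$. If $n\leq q$, or if all the subspaces have codimension at most one, then the two lists agree up to order.
\end{lemma}

\begin{IEEEproof}
Cancel common terms and suppose that $p\geq1$ terms remain on each side. Let $X$ be a remaining term of largest dimension. The terms on the other side cover $X$ and meet it in proper subspaces. This needs $p>q$, which settles the first case.

In the second case, summing over $D$ shows that $D$ itself occurs equally often on both sides. So all remaining terms are hyperplanes. Summing over $X$ gives at least $|X|+(p-1)|X|/q$ on one side and $p|X|/q$ on the other, a contradiction.
\end{IEEEproof}

We now turn to towers.

\begin{lemma}\label{type}
In a tower decomposition, two ideals of the same type lie in the same $G$-orbit. If the decomposition makes $\bP$ quasi-hierarchical, then its layers are the classes $A_t$ and $\Aut(\bP)=G$.
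\end{lemma}

\begin{IEEEproof}
Let $I$ and $I'$ have the same type. We may treat each tower separately. Suppose inductively that $I$ and $I'$ agree on $L_1,\dots,L_{j-1}$. Let $Z$ be the set of $x\in[n]$ such that $I$ contains every element of these layers lying below $(j,x)$. The sets $I\cap L_j$ and $I'\cap L_j$ have the same size and have their labels in $Z$. If $|Z|\le1$, they coincide.

Otherwise, let $x\neq y$ be in $Z$ and let $j'<j$. In each of the three relations of (T1), the element $(j',x)$ is below $(j,x)$ or $(j,y)$, so it belongs to $I$. Thus $I$ contains $(j',x)$ for all $x\in Z$ and $j'<j$. A suitable permutation of $Z$ therefore maps $I\cap L_j$ to $I'\cap L_j$ and preserves $I\cap L_{j'}$ for $j'<j$. This proves the first statement.

In the quasi-hierarchical case $G\subseteq\Aut(\bP)$, so $\rho$ is constant on layers. Conversely, $\rho(i)$ determines the type of $\gen i$. It thus determines the greatest layer meeting $\gen i$, which is the layer of $i$. So the layers are the classes, and every automorphism preserves them. An automorphism also preserves the matching or co-matching between consecutive layers, so it permutes the labels of all layers of a tower in the same way.
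\end{IEEEproof}

The next criterion is the key step of this work.

\begin{proposition}\label{key}
Suppose that $\bP$ satisfies the following conditions.
\begin{itemize}
\item[(a)] The weight $\omega$ is constant on each class, and for ideals $I$ the numbers $|I\cap A_t|$ depend only on $\omega(I)$.
\item[(b)] If the ideal $R$ is a union of classes, then for ideals $I$ the number $\omega(\gen{I\setminus R})$ depends only on $\omega(I)$.
\item[(c)] If $b\in A_t$, every ideal of weight $\omega(N(b))$ equals $N(b')$ for some $b'\in A_t$.
\end{itemize}
Then the classes are the layers of a tower decomposition of $P$.
\end{proposition}

\begin{IEEEproof}
We decompose $Q_t$ by induction on $t$. Suppose that $Q=Q_{t-1}$ has a tower decomposition with layers $A_1,\dots,A_{t-1}$ and group $G$, and put $B=A_t$. By (a), the ideals $N(b)$, $b\in B$, have the same weight and hence the same type. Also by (a), $G$ preserves weights. By (c), it therefore permutes the set $\mathcal N=\{N(b):b\in B\}$.

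Call a layer $A$ of $Q$ \emph{linked} if $0<|N(b)\cap A|<|A|$. If no layer is linked, we add $B$ as a new tower of length one. So let $A$ be linked, and let $\mathcal T$ be its tower, with layers $L_1,\dots,L_\ell$ and width $n\ge2$.

\emph{Step 1: $A$ and $B$ are joined by a matching or a co-matching.} Let $e=|N(b)\cap A|$. Since $G$ induces the full symmetric group on $A$, every $e$-subset of $A$ has the form $N(b)\cap A$. Hence
\[
|B|\geq\tbinom ne\geq n .
\]
For $J\subseteq B$, the weight of the ideal $Q\cup J$ depends only on $|J|$. By (b) with $R=Q$, and then by (a), the same is true of $|\gen J\cap A|$. For $a\in A$ put $U(a)=\{b\in B:a\prec b\}$. Then
\[
|\{a\in A:U(a)\subseteq B\setminus J\}|=n-|\gen J\cap A|
\]
depends only on $|J|$. By inclusion--exclusion, so does $|\{a\in A:U(a)=J\}|$. The sets $N(b)\cap A$ are not all equal, so some $U(a)$ has a size $f$ with $0<f<|B|$. Every $f$-subset of $B$ is then of the form $U(a)$, and
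\[
n\geq\tbinom{|B|}f\geq|B| .
\]
Thus $|B|=\binom ne=n$ and $e\in\{1,n-1\}$. We may label $B=\{b_x:x\in[n]\}$ so that the label set of $N(b_x)\cap A$ is $\{x\}$ for all $x$, or is $[n]\setminus\{x\}$ for all $x$.

\emph{Step 2: the other layers.} A member of $\mathcal N$ is determined by its intersection with $A$. So if $g\in G$ acts on $\mathcal T$ as $\pi$, then $g(N(b_x))=N(b_{\pi(x)})$. In particular, $N(b_x)$ is invariant under the factors of $G$ belonging to other towers, and under the stabilizer of $x$ in the factor of $\mathcal T$. A layer outside $\mathcal T$ is therefore contained in all the $N(b_x)$ or disjoint from all of them. On a layer of $\mathcal T$, the label set of $N(b_x)$ is $\emptyset$, $\{x\}$, $[n]\setminus\{x\}$ or $[n]$, with the same alternative for all $x$.

\emph{Step 3: $B$ continues the tower $\mathcal T$.} Let $L_j$ be the last layer of $\mathcal T$ that meets the ideals $N(b)$. These ideals then meet all of $L_1,\dots,L_j$. The layer $L_j$ is linked: otherwise $N(b)$ would contain $L_1,\dots,L_j$ and miss the later layers, and $A$ would not be linked.

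Suppose that $j<\ell$, and let $R$ be the union of the ideals $N(i)$ with $i\in L_{j+1}\cup B$. This ideal is a union of layers, and it is disjoint from $L_{j+1}\cup B$. For $a\in L_{j+1}$ and $b\in B$, the set $R\cup\{a,b\}$ is an ideal whose weight does not depend on $a$ and $b$. By (b) and (a), neither does $|\gen{\{a,b\}}\cap L_j|$.

Take $a=(j+1,x)$ and $b=b_y$. The label set of $\gen{\{a,b\}}\cap L_j$ is the union of $\{x\}$ or its complement with $\{y\}$ or its complement. Its sizes for $x=y$ and for $x\ne y$ are respectively $1$ and $2$ for two matchings, $n-1$ and $n$ for two co-matchings, and $n$ and $n-1$ in the mixed case. This is a contradiction.

So $j=\ell$, and setting $(\ell+1,x)=b_x$ gives a tower decomposition of $Q_t$.
\end{IEEEproof}

\section{Characterizations of quasi-hierarchical metrics}\label{car}

\subsection{The MacWilliams identity and equivalent properties}

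We first recall the properties to be compared, following \cite{MPF,XKH2}.

\begin{definition}
The weighted poset $\bP$ \emph{admits a MacWilliams identity} if the $\wt$-distribution of every code $\C$ determines the $\overline\wt$-distribution of $\C^\perp$. It \emph{determines an association scheme} if, for all $r$ and $s$, the number of $y\in V$ with $d(u,y)=r$ and $d(v,y)=s$ depends only on $r$, $s$ and $d(u,v)$.
\end{definition}

The unique decomposition property comes from \cite{EFM,MF}. We use the version of \cite{XKH2}, with the block sizes built into the automorphisms.

\begin{definition}
The weighted poset $\bP$ has the \emph{UDP} if any two ideals of equal weight lie in the same orbit of $\Aut(\bP)$.
\end{definition}

\begin{theorem}\label{main}
A weighted poset $\bP$ is quasi-hierarchical if, and only if, it has any one of the following properties.
\begin{itemize}
\item[$\Q_1$] $\bP$ admits a MacWilliams identity.
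\item[$\Q_2$] There is a partition of $V$ into sets invariant under $\F_q^*$, with at least as many parts as $\wt$ has values, such that the $\wt$-distribution of every one-dimensional code $\C$ determines the number of vectors of $\C^\perp$ in each part.
\item[$\Q_3$] $\bP$ determines an association scheme.
\item[$\Q_4$] The linear isometries act transitively on every sphere $S_r$.
\item[$\Q_5$] Whether two spheres meet depends only on their radii and on the distance between their centers. Moreover, $k$ is constant on each class $A_t$.
\item[$\Q_6$] $\bP$ has the UDP.
\item[$\Q_7$] Any two ideals of equal weight are isomorphic and have isomorphic complements.
\end{itemize}
\end{theorem}

Property $\Q_2$ shows that, when the identity fails, it cannot be repaired by measuring $\C^\perp$ with another scalar-invariant weight having as many values.

The implications from $\Q_6$ to $\Q_1$, $\Q_3$ and $\Q_4$ are known \cite{XKH2,XKH3}. So is the Fourier argument from $\Q_1$ to $\Q_3$ \cite{GL,CHKO,XKH2}. We include their short proofs. What is new is that each property forces the tower structure, and hence the UDP. The use of subgroups that are unions of spheres is borrowed from the theory of Schur rings \cite{Wi}.

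\begin{IEEEproof}[Proof of Theorem \ref{main}]
Let $\Q_0$ denote the property of being quasi-hierarchical. We prove
\[
\Q_0\Rightarrow\Q_6\Rightarrow\Q_4\Rightarrow\Q_3\Rightarrow\Q_5\Rightarrow\Q_0,\qquad
\Q_6\Rightarrow\Q_7\Rightarrow\Q_0,\qquad
\Q_0\Rightarrow\Q_1\Rightarrow\Q_2\Rightarrow\Q_3 .
\]
Lemma~\ref{type} gives $\Q_0\Rightarrow\Q_6$. Lemma~\ref{ker} with $E=\F_q$ gives $\Q_6\Rightarrow\Q_4$. Translations are isometries, so $\Q_4\Rightarrow\Q_3$. The implication $\Q_6\Rightarrow\Q_7$ is immediate.

\medskip
$\Q_5\Rightarrow\Q_0$: We derive (a), (b) and (c) of Proposition~\ref{key} from the first half of $\Q_5$ alone. Together with the second half, this gives $\Q_0$.

Call a subset of $V$ \emph{radial} if it is a union of spheres $S_r$. The sphere of radius $r$ about $0$ meets the sphere of radius $s$ about $v$ exactly when $v\in S_r+S_s$. So the hypothesis says that sums of radial sets are radial. In particular, a radial set generates a radial additive subgroup.

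Let $R$ be an ideal such that $V_R$ is radial. The coset $v+V_R$ contains a vector of weight $r$ exactly when $v\in S_r+V_R$. Hence the set of weights occurring in this coset depends only on $\wt(v)$. If $I=\gen v$, the least of these weights is $\omega(\gen{I\setminus R})$ and the greatest is $\omega(I\cup R)=\omega(I)+\omega(R)-\omega(I\cap R)$. Therefore
\begin{equation}\label{coset}
\omega(\gen{I\setminus R})\ \text{ and }\ \omega(I\cap R)\ \text{ depend only on }\omega(I).
\end{equation}

The ball of radius $\rho_t$ about $0$ generates $V_{Q_t}$, which is therefore radial. Applying \eqref{coset} to $Q_t$ and $Q_{t-1}$, we find that $\omega(I\cap A_t)$ depends only on $\omega(I)$. For $I=\gen b$ with $b\in A_t$, this number is $\omega(b)$. So $\omega$ is constant on $A_t$, and (a) follows.

If an ideal $R$ is a union of classes, then by (a) the condition $I\subseteq R$ depends only on $\omega(I)$. Thus $V_R$ is radial, and \eqref{coset} gives (b).

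Let $S=S_{\rho_t}$. By (a), an ideal of weight $\rho_t$ contains some $b\in A_t$, so it equals $\gen b$. Thus
\begin{equation}\label{prime}
S=\{v:\gen v=\gen b\text{ for some }b\in A_t\}.
\end{equation}
It follows that the radial set $(S-S)\cap V_{Q_{t-1}}$ equals $\bigcup_{b\in A_t}V_{N(b)}$. An ideal of weight $\omega(N(b))$ is therefore contained in some $N(b')$ with $b'\in A_t$. The two weights agree, so it equals $N(b')$. This is (c).

\medskip
$\Q_3\Rightarrow\Q_5$: The first half of $\Q_5$ is clear, so (a) and \eqref{prime} hold. Let $\gen v=\gen b$ with $b\in A_t$. By \eqref{prime}, both $y$ and $v-y$ lie in $S_{\rho_t}$ exactly when $y\in V_{\gen b}$ and $y_b\notin\{0,v_b\}$. The number of such $y$ is
\[
(q^{k_b}-2)\,|V_{N(b)}| ,
\]
and by $\Q_3$ it is the same for all $b\in A_t$. If $k$ is constant on each of $A_1,\dots,A_{t-1}$, then by (a) the factor $|V_{N(b)}|$ is also the same for all $b\in A_t$. Hence $k$ is constant on $A_t$, and induction on $t$ finishes the argument.

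\medskip
$\Q_7\Rightarrow\Q_0$: If $b,b'\in A_t$, then $\gen b$ and $\gen{b'}$ are isomorphic, so $\omega$ and $k$ are constant on $A_t$. An isomorphism between ideals preserves $\rho$, and hence the classes. This gives (a) and (b).

Let $\overline\rho(i)$ be the weight of the filter generated by $i$. Isomorphisms between filters preserve $\overline\rho$. For $b,b'\in A_t$, the ideals $Q_{t-1}\cup\{b\}$ and $Q_{t-1}\cup\{b'\}$ have equal weight, so $\overline\rho$ takes the same multiset of values on their complements. These multisets arise from a common one by deleting $\overline\rho(b)$ and $\overline\rho(b')$ respectively. Hence $\overline\rho(b)=\overline\rho(b')$.

Property $\Q_7$ is self-dual, so conversely $\overline\rho(b)=\overline\rho(b')$ implies $\rho(b)=\rho(b')$. Thus isomorphisms between filters also preserve the classes.

Now let $b\in A_t$ and let $I$ be an ideal of weight $\omega(N(b))$. The element $b$ is minimal in $P\setminus N(b)$, so $P\setminus I$ has a minimal element $b'\in A_t$. Then $N(b')\subseteq I$, and equality holds because the weights agree. This is (c), and Proposition~\ref{key} applies.

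\medskip
$\Q_0\Rightarrow\Q_1$: Weights and types determine each other, both for $P$ and for $\overline P$. Let $a_\sigma(\C)$ count the $c\in\C$ for which $\gen c$ has type $\sigma$. Let $\nu(\sigma,\tau)$ count the ideals of type $\tau$ that contain a given ideal of type $\sigma$; this is well defined by Lemma~\ref{type}. Define $\overline a_\sigma$ and $\overline\nu$ in the same way for $\overline P$.

Since $(\C\cap V_I)^\perp=\C^\perp+V_{P\setminus I}$, we have
\[
|\C\cap V_I|=\frac{|\C|}{|V_{P\setminus I}|}\,|\C^\perp\cap V_{P\setminus I}| .
\]
We sum this over the ideals $I$ of type $\tau$. With $\tau^c=(|L|-\tau_L)_L$, and with $k_L$ the block size on $L$, the result is
\begin{equation}\label{mac}
\sum_\sigma\nu(\sigma,\tau)\,a_\sigma(\C)=\frac{|\C|}{q^{\sum_Lk_L\tau^c_L}}\sum_\sigma\overline\nu(\sigma,\tau^c)\,\overline a_\sigma(\C^\perp).
\end{equation}
The matrix $\overline\nu$ is unitriangular for the coordinatewise order on types. So these equations determine the numbers $\overline a_\sigma(\C^\perp)$.

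\medskip
$\Q_1\Rightarrow\Q_2$: Take the partition by $\overline\wt$. Complementation of ideals shows that $\wt$ and $\overline\wt$ have equally many values.

\medskip
$\Q_2\Rightarrow\Q_3$: Let $\mathcal A$ be the space of complex functions constant on the spheres $S_r$, and $\mathcal B$ the space of those constant on the parts of the partition. Fix a non-trivial additive character $\chi$ of $\F_q$, and put $\widehat h(v)=\sum_yh(y)\chi(v\cdot y)$. For a part $X$ and $v\neq0$, invariance under $\F_q^*$ gives
\[
q\,|X\cap v^\perp|=\sum_{\lambda\in\F_q}\widehat{\one_X}(\lambda v)=|X|+(q-1)\widehat{\one_X}(v).
\]
The weight distribution of $\F_qv$ depends only on $\wt(v)$, so $\widehat{\one_X}\in\mathcal A$. The Fourier transform thus injects $\mathcal B$ into $\mathcal A$, and it is onto because $\dim\mathcal B\geq\dim\mathcal A$. Since $\mathcal B$ is closed under pointwise products, $\mathcal A$ is closed under convolution. Hence $\one_{S_r}*\one_{S_s}\in\mathcal A$ for all $r,s$, which is $\Q_3$.
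\end{IEEEproof}

The same proof gives the converse of \cite[Theorem 3.1]{XKH2} in the setting of that paper. We use the fact that the weight partition of a finite abelian group is Fourier-reflexive exactly when its distance relations form an association scheme \cite{ZE,GL}.

\begin{corollary}
Let $H_i$, $i\in P$, be finite abelian groups of order at least two. The partition of $\prod_iH_i$ by weight is Fourier-reflexive if, and only if, $(P,\omega,(|H_i|)_i)$ is quasi-hierarchical. Equivalently, this triple has the UDP.
\end{corollary}

\begin{IEEEproof}
The proofs of $\Q_3\Rightarrow\Q_5\Rightarrow\Q_0\Rightarrow\Q_6$ use only the additive group, with $|H_i|$ in place of $q^{k_i}$. Conversely, \cite[Theorem 3.1]{XKH2} gives reflexivity under the UDP, provided that $|H_i|=|H_j|$ whenever $i$ and $j$ have the same level and $\omega(i)=\omega(j)$. This proviso follows by applying our UDP to the two ideals obtained by adding $i$ or $j$ to the lower levels.
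\end{IEEEproof}

\subsection{The extension property}

\begin{definition}
The weighted poset $\bP$ has the \emph{extension property} if every weight-preserving linear map between two codes is the restriction of a linear isometry of $V$.
\end{definition}

\begin{theorem}\label{mep}
A weighted poset has the extension property if, and only if, it is quasi-hierarchical and each of its towers is of one of the following kinds.
\begin{itemize}
\item[(E1)] The tower has length one, and its block size is $1$ or its width is at most $q$.
\item[(E2)] The tower has length two and width two, the block size on $L_1$ is $1$, and every layer $M\neq L_2$ with $M>L_1$ satisfies $M>L_2$.
\end{itemize}
\end{theorem}

For hierarchical posets only (E1) occurs, and the statement is then known \cite{XKH3}.

\begin{IEEEproof}
In a tower of width two, exchanging the labels of a layer exchanges matchings and co-matchings. We may thus assume that its consecutive layers are joined by matchings.

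\medskip
For the \textbf{``if''} part, let $\varphi:\C\to V$ be the inclusion and let $\psi:\C\to V$ be linear and weight-preserving. Write $K_i=K_i(\varphi)$ and $K_i'=K_i(\psi)$. The ideals $\gen c$ and $\gen{\psi(c)}$ have the same type, so for every layer $L$,
\begin{equation}\label{layer}
\sum_{i\in L}\one_{K_i}=\sum_{i\in L}\one_{K_i'} .
\end{equation}
In particular, $\bigcap_{i\in L}K_i=\bigcap_{i\in L}K_i'$. By Lemmas~\ref{ker} and~\ref{type}, it suffices to find for each tower a permutation $\pi$ with $K'_{(j,\pi(x))}=K_{(j,x)}$ for all $j$ and $x$.

Let $L$ be a tower of kind (E1). The elements strictly above $i\in L$ form a union of layers that does not depend on $i$. So all the spaces $K_i^+(\varphi)$ and $K_i^+(\psi)$, $i\in L$, equal a single space $D$. The $K_i$ and $K_i'$ have codimension at most $k_L$ in $D$, and Lemma~\ref{eq} applied to \eqref{layer} gives $\pi$.

Now consider a tower of kind (E2). Since $2\le q$, Lemma~\ref{eq} shows that on each of its layers the two pairs of subspaces agree up to order. After composing $\psi$ with an isometry $T_g$, we may assume $K'_{(2,x)}=K_{(2,x)}=:D_x$ for $x=1,2$. If $D_1=D_2$, choose $\pi$ to match the lower layer.

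Suppose that $D_1\neq D_2$, say $D_1\not\subseteq D_2$. By (E2), every element strictly above $(1,x)$ is $\succeq(2,x)$. So $K_{(1,x)}$ and $K'_{(1,x)}$ have codimension at most one in $D_x$. If the identity does not match the lower layer, then
\[
K_{(1,1)}=K'_{(1,2)}\neq K_{(1,2)}=K'_{(1,1)} .
\]
Both of these spaces lie in $D_1\cap D_2\subsetneq D_1$ and have codimension at most one in $D_1$. So both equal $D_1\cap D_2$, a contradiction. Hence the identity works.

\medskip
For the \textbf{``only if''} part, the extension property for one-dimensional codes gives $\Q_4$. So $\bP$ is quasi-hierarchical and $\Aut(\bP)=G$. Suppose that a tower $L_1,\dots,L_\ell$ of width $n$ is of neither kind.

Let $\alpha,\beta,\gamma$ be the coordinate forms on $E=\F_q^3$. We specify a map $\varphi:E\to V$ by placing at most $k_i$ linear forms at each position $i$, all other coordinates being zero. Then $K_i(\varphi)$ is the annihilator of the span $W_i(\varphi)$ of the forms placed at positions $\succeq i$. We denote spans by square brackets.

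In each case below we give two maps $\varphi,\psi$ such that:
\begin{itemize}
\item[(i)] they have the same forms outside $L_1$, and $\sum_{i\in L_1}W_i(\varphi)=\sum_{i\in L_1}W_i(\psi)$;
\item[(ii)] $\sum_{i\in L_1}\one_{K_i(\varphi)}=\sum_{i\in L_1}\one_{K_i(\psi)}$;
\item[(iii)] no $g\in G$ satisfies $W_{g(i)}(\psi)=W_i(\varphi)$ for all $i$.
\end{itemize}
A position strictly below an element of $L_1$ belongs to another tower, so it is below all of $L_1$. Thus (i) gives $W_i(\varphi)=W_i(\psi)$ for $i\notin L_1$. With (ii), this yields $\wt(\varphi(c))=\wt(\psi(c))$ for all $c$. Hence $\varphi(c)\mapsto\psi(c)$ is a well-defined weight-preserving linear map between codes. By (iii) and Lemma~\ref{ker}, it does not extend.

\emph{Case 1: $\ell=1$, $k_{L_1}\geq2$ and $n>q$.} We use the example of \cite{Dy}. For $\varphi$, place $q+1$ pairwise non-proportional forms of $[\alpha,\beta]$ at $q+1$ distinct positions of $L_1$. For $\psi$, place both $\alpha$ and $\beta$ at each of $q$ positions of $L_1$. If $(\alpha(c),\beta(c))\neq(0,0)$, both images of $c$ have exactly $q$ non-zero blocks, and otherwise both vanish. So (i) and (ii) hold. On $L_1$ the non-zero spaces $W_i$ have dimension one for $\varphi$ and two for $\psi$, which gives (iii).

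\emph{Case 2: $\ell\geq2$, $n\geq3$, and a matching joins $L_1$ and $L_2$.} In both maps place $\alpha,\beta,\gamma$ at $(2,1),(2,2),(2,3)$. At $(1,1),(1,2),(1,3)$ place $\beta,\gamma,\alpha$ for $\varphi$, and $\gamma,\alpha,\beta$ for $\psi$. The non-zero spaces on $L_1$ are
\[
[\alpha,\beta],\ [\beta,\gamma],\ [\gamma,\alpha]\ \text{ for }\varphi,\qquad
[\gamma,\alpha],\ [\alpha,\beta],\ [\beta,\gamma]\ \text{ for }\psi .
\]
So (i) and (ii) hold. An element $g$ as in (iii) would fix $(2,1)$, and hence $(1,1)$, which is impossible.

\emph{Cases 3 to 6.} In all remaining cases $\ell\geq2$. Place $\beta$ at $(1,1)$ for $\varphi$ and at $(1,n)$ for $\psi$. In both maps place $\alpha$ as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Case & Hypothesis & Positions of $\alpha$\\
\hline
3 & $n\geq3$, a co-matching joins $L_1$ and $L_2$ & $(2,1)$, $(2,2)$\\
4 & $n=2$, $k_{L_1}\geq2$ & $(2,1)$, $(1,2)$\\
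5 & $n=2$, $\ell\geq3$ & $(3,1)$, $(2,2)$\\
6 & $n=\ell=2$, a layer $M\neq L_2$ has $M>L_1$, $M\not>L_2$ & $(2,1)$, one element of $M$\\
\hline
\end{tabular}
\end{center}
In each case $W_{(1,1)}(\varphi)=W_{(1,n)}(\psi)=[\alpha,\beta]$, and all other spaces on $L_1$ equal $[\alpha]$. So (i) and (ii) hold, and an element $g$ as in (iii) must send the label $1$ to the label $n$. But $W_{(j,1)}(\varphi)=[\alpha]$ and $W_{(j,n)}(\psi)=0$, where $j=3$ in Case 5 and $j=2$ otherwise. This proves (iii).

The six cases cover every tower that is of neither kind.
\end{IEEEproof}

Thus the weighted crown of Example~\ref{ex}(c) admits a MacWilliams identity for every $n\geq2$, but it has the extension property only for $n=2$.

\subsection{Consequences and limits}

Taking $\omega=k$ in Theorems~\ref{main} and~\ref{mep} settles both MacWilliams properties for all digraph metrics. Taking $\omega$ constant leads back to the hierarchical posets of \cite{MPF}.

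\begin{corollary}
If $\omega$ is constant, then $\bP$ is quasi-hierarchical if, and only if, $P$ is hierarchical and $k$ is constant on levels.
\end{corollary}

\begin{IEEEproof}
In a hierarchical poset the size of an ideal determines its intersection sizes with the levels, which gives the ``if'' part.

Conversely, suppose that two layers are incomparable. Adding an element of either one to the union of the layers below them gives two ideals of equal weight and different types. So the layers are totally ordered.

Suppose that $A<B$ are consecutive layers of a tower. Take $b\in B$ and $a\in A\setminus N(b)$, and let $I$ be the union of $N(b)$ with the layers below $A$. Then $I\cup\{a\}$ and $I\cup\{b\}$ are ideals of equal weight and different types. So all towers have length one, and (T2) shows that $P$ is hierarchical, with the layers as its levels.
\end{IEEEproof}

Because the weights are real, the theorems also cover multivariate enumerators. Let $k\equiv1$, and define the \emph{level profiles} $\lambda(v)=(|\gen v\cap\Gamma_j|)_j$ and $\overline\lambda(v)=(|\gen v_{\overline P}\cap\Gamma_j|)_j$. Here $\gen v_{\overline P}$ is the filter generated by the support of $v$. Call $P$ an \emph{ordinal sum of towers} if it has a tower decomposition in which, of any two towers, one lies entirely below the other. The following statement places the hierarchical and the NRT posets in a single family.

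\begin{corollary}
The $\lambda$-distribution of every code determines the $\overline\lambda$-distribution of its dual if, and only if, $P$ is an ordinal sum of towers. Every $\lambda$-preserving linear map between codes extends to a $\lambda$-preserving automorphism of $V$ if, and only if, in addition each tower is an anti-chain or consists of two disjoint chains of two elements.
\end{corollary}

\begin{IEEEproof}
Choose $\omega$ constant on levels, with values linearly independent over $\mathbb Q$. Then $\wt$ and $\overline\wt$ carry the same information as $\lambda$ and $\overline\lambda$.

Suppose that $\bP$ is quasi-hierarchical. Each layer lies in a level, since $\omega$ is constant on it. Each level lies in a layer, since adding any one of its elements to the lower levels gives ideals of the same weight, and hence of the same type. So the layers are the levels, and they are totally ordered. No layer lies between consecutive layers of a tower, so $P$ is an ordinal sum of towers.

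Conversely, in such a sum the layers are the levels, so $\bP$ is quasi-hierarchical, and the last condition of (E2) is automatic. Now apply Theorems~\ref{main} and~\ref{mep}.
\end{IEEEproof}

In particular, for $n\geq2$ chains of $\ell\geq2$ elements, shape-preserving linear maps between NRT codes always extend if, and only if, $n=\ell=2$.

\begin{remark}
Some characterizations of \cite{MPF} cannot be added to Theorem~\ref{main}. The canonical decomposition still singles out the hierarchical posets \cite{MF}. In Example~\ref{ex}(d), ideals of equal weight are isomorphic, so the condition on complements in $\Q_7$ is needed.

The property that the minimum distance determines the packing radius is independent of $\Q_0$, and we do not classify it. In Example~\ref{ex}(d), two balls of equal radius with centers at distance $1,2,11,12$ first meet at radius $1,1,11,11$ respectively. This sequence is non-decreasing, so the property holds although $\Q_0$ fails. On the other hand, the anti-chain with weights $2,3,4$ and $k\equiv1$ is quasi-hierarchical. The codes spanned by $\{e_3\}$ and by $\{e_3,e_1+e_2\}$ both have minimum distance $4$, but the balls of radius $3$ about the codewords are disjoint only for the first.
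\end{remark}

\begin{remark}
The equivalence of $\Q_3$ and $\Q_4$ does not extend to all metrics that respect supports in the sense of \cite{MF}. For each $q\geq3$, Eberhard \cite{Eb} constructed an association scheme on $\F_q^8$ with three features: its relations depend only on $\mathrm{supp}(u-v)$, they refine the Hamming relations, and they are not the orbits of any permutation group. Give the non-diagonal relations distinct values in $[1,2]$, with larger values for larger Hamming distance. The result is a metric that respects supports and satisfies $\Q_3$ but not $\Q_4$.
\end{remark}

We close by evaluating the coefficients in \eqref{mac}. For an ideal $I$ of type $\tau$ and a layer $L$, let $z_L(\tau)$ be the number of $i\in L$ with $N(i)\subseteq I$. By Lemma~\ref{type}, this does not depend on the choice of $I$.

\begin{corollary}[The MacWilliams identity]
If $\bP$ is quasi-hierarchical, every code satisfies \eqref{mac} with
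\[
\nu(\sigma,\tau)=\prod_L\binom{z_L(\tau)-\sigma_L}{\tau_L-\sigma_L}
\]
when $\sigma\le\tau$ coordinatewise, and $\nu(\sigma,\tau)=0$ otherwise. The same formula applied to $\overline P$ gives $\overline\nu$.
\end{corollary}

\begin{IEEEproof}
Fix an ideal $J$ of type $\sigma\leq\tau$. Build an ideal $I\supseteq J$ of type $\tau$ one layer at a time, following a linear extension of $<$. When we reach $L$, the part already chosen is an ideal whose type agrees with $\tau$ on the earlier layers. By Lemma~\ref{type}, exactly $z_L(\tau)$ elements $i\in L$ have $N(i)$ inside it. These include the $\sigma_L$ elements of $J\cap L$, and any $\tau_L-\sigma_L$ of the others may be added.
\end{IEEEproof}

For the Hamming metric, this is the binomial moment form of the classical identity \cite{Mac}.

\end{document}
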